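\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\title{Majorization and R\'enyi entropies of cube projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Shannon entropy of a one-dimensional projection of the
cube, and each R\'enyi entropy of order less than one, increases when the
squared coordinates of the direction decrease in the majorization order,
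provided that the more balanced direction has no coordinate larger than
$1/6$ in magnitude. We also prove that the diagonal directions maximize
all these entropies in every dimension. Both statements fail for every
order greater than one.
\end{abstract}

\section{Introduction}

Let $U_1,U_2,\ldots$ be independent and uniform on $[-1,1]$. For a nonzero
$a\in\R^n$, write $S_a=\sum_{i=1}^na_iU_i$ and let $f_a$ be its density.
For a unit vector $a$, this is the projection of the uniform distribution
on $[-1,1]^n$ in the direction $a$. The diagonal projection is
$T_n=n^{-1/2}\sum_{i=1}^nU_i$. We compare these projections through the
R\'enyi and Shannon entropies
\[
 h_\alpha(S_a)=\frac1{1-\alpha}\log\int f_a^\alpha
 \quad(0<\alpha<\infty,\ \alpha\ne1),\qquad
 h_1(S_a)=-\int f_a\log f_a .
\]

Eskenazis, Nayar, and Tkocz \cite[Question~9]{ENT} asked whether
$h_1(S_a)\le h_1(T_n)$ for every unit vector $a\in\R^n$. Pang \cite{Pang}
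proved this for $n\ge150$. Ky \cite{Ky} settled the remaining dimensions
with computer assistance, and another such verification is reported in
\cite[Section~10.18.1]{Senge}. These results concern the Shannon entropy,
and one of the two directions compared is always a diagonal. We go beyond
them in both respects.

Write $a^2=(a_1^2,\ldots,a_n^2)$. The majorization relation $b^2\prec a^2$
means that the two vectors have the same sum and that, for each $k$, the
sum of the $k$ largest entries of $b^2$ is at most the corresponding sum
for $a^2$.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$, and let $a,b\in\R^n$ be unit vectors with
$b^2\prec a^2$ and $\|b\|_\infty\le1/6$. Then
\[
 h_\alpha(S_a)\le h_\alpha(S_b).
\]
Equality holds if and only if $a^2$ is a permutation of $b^2$.
\end{theorem}

There is no bound on the coordinates of $a$ in this theorem. In
particular, $h_\alpha(S_b)$ is a strictly Schur-concave function of $b^2$
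on the set $\|b\|_\infty\le1/6$, which for large $n$ contains all but an
exponentially small part of the sphere. When $b$ is a diagonal, the bound
on $b$ can be dropped as well.

\begin{theorem}\label{thm:diag}
Let $0<\alpha\le1$ and $n\ge1$. Every unit vector $a\in\R^n$ satisfies
\[
 h_\alpha(S_a)\le h_\alpha(T_n),
\]
with equality if and only if $a_i^2=1/n$ for all $i$.
\end{theorem}

The range of $\alpha$ is optimal in both theorems, as we show at the end
of Section~\ref{sec:diag}. The proof of Theorem~\ref{thm:main} needs no
computer verification, and its case $\alpha=1$, $b_i=n^{-1/2}$ lowers the
threshold of \cite{Pang} from $150$ to $36$. For $3\le n\le35$, the proof
of Theorem~\ref{thm:diag} uses two computer-assisted results of Ky,
which we state in Section~\ref{sec:diag}.

The natural final statement would be Theorem~\ref{thm:main} without the
hypothesis $\|b\|_\infty\le1/6$. We have not proved it, except for $n=2$.
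The pointwise inequality behind Theorem~\ref{thm:main} is false for $T_6$,
so the unrestricted statement needs a different argument.

For sums of Gaussian scale mixtures, the Shannon entropy is Schur-concave
in the squared coefficients \cite[Theorem~8]{ENT}. For general symmetric
log-concave summands this fails, even with two terms \cite{MNT}. For
uniform summands, Lata\l a and Oleszkiewicz \cite{LO} proved Schur
comparisons for moments; see also \cite{BC,KK}. Chasapis, Gurushankar,
and Tkocz \cite[Theorem~2]{CGT} showed that, for $0<\alpha<1$, the entropy
$h_\alpha(S_a)$ lies between that of $U_1$ and that of a Gaussian variable
of variance $1/3$. Theorem~\ref{thm:diag} replaces their upper bound by the
best one in each dimension.

Bartczak, Nayar, and Zwara \cite[Section~8.3.1]{BNZ} proposed to deduce
the diagonal comparison from a sign condition on the third derivative of
the logarithm of the density. We prove this condition for unequal
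coefficients:
\[
 (\log f_b)'''(x)\le0\qquad\text{for }0<x<\|b\|_1,
 \text{ whenever }\|b\|_\infty\le\|b\|_2/6 .
\]
Like Pang, we use exponential tilting and Fourier inversion, and we
borrow his bounds for one tilted summand. The classical saddlepoint tilt
\cite{Daniels}, used in \cite{Pang}, makes $x$ the mean. We make $x$ the
mode instead, so that the first derivative of the tilted density
vanishes. We then show that the argument of the characteristic function
is convex on a long interval. Together these facts express the third
derivative as a Fourier integral whose integrand has one sign outside a
tail.

Section~\ref{sec:comparison} reduces the entropy inequality to the sign
condition, which is proved in Sections~\ref{sec:tilt} and~\ref{sec:phase}.
Section~\ref{sec:diag} proves Theorem~\ref{thm:diag}, and
Section~\ref{sec:applications} gives applications to information theory.
The appendices contain the explicit calculations.

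\section{Entropy comparison}\label{sec:comparison}

The signs and the order of the coefficients do not affect the law of
$S_a$, so we take all coefficients nonnegative. The density $f_a$ is even,
log-concave, and positive on $(-\|a\|_1,\|a\|_1)$. If $a$ has $m\ge2$
nonzero coordinates, then $f_a\in C^{m-2}(\R)$.

We begin with a quantitative form of the comparison in \cite{LO}. Let
$U^*$ and $Z$ have the densities $\frac34(1-x^2)$ and
$\frac{15}{16}(1-x^2)^2$ on $[-1,1]$, independently of each other and of
the $U_i$. These are the first two zero-bias transforms \cite{GR} of $U_1$.

\begin{lemma}\label{lem:transfer}
Fix $\tau=a_1^2+a_2^2>0$ and $Y=\sum_{i\ge3}a_iU_i$, and regard the law of
$S_a$ as a function of $d=2a_1a_2\in[0,\tau]$. For $d<\tau$, let $A$ be the
density of $\sqrt{\tau+dU^*}\,Z+Y$. Then, for every $r>0$,
\begin{equation}\label{eq:transfer}
 \frac{\partial}{\partial d}\,\frac12\E(|S_a|-r)_+^2=-\frac d{90}A'(r)\ge0 .
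\end{equation}
Moreover,
\begin{equation}\label{eq:kernel}
 \|A'\|_\infty\le\frac5{2\sqrt3\,\tau}\Bigl(1+\frac{d^2}{2\tau^2}\Bigr),
 \qquad\text{and}\qquad
 \|A'\|_\infty\le\frac{15}{32a_3}\sqrt{\frac3{2\tau}}\quad\text{if }a_3>0 .
\end{equation}
\end{lemma}

\begin{proof}
A coordinate of a uniform unit vector in $\R^3$ is uniform on $[-1,1]$.
For two independent such vectors $\xi_1,\xi_2$, the sum
$a_1\xi_1+a_2\xi_2$ is rotation invariant and has squared length
$\tau+d\langle\xi_1,\xi_2\rangle$. Hence $a_1U_1+a_2U_2$ has the law of
$\sqrt{\tau+dU_1}\,U_2$.

Let $\Psi$ be smooth and even, and put $\psi(s)=\E\Psi(\sqrt s\,U_2+Y)$.
Integration by parts gives $\E[U_1g(U_1)]=\frac13\E g'(U^*)$ and
$\E[U^*g(U^*)]=\frac15\E g'(Z)$. It follows that
$\psi''(s)=\frac1{60}\E\Psi^{(4)}(\sqrt s\,Z+Y)$, and that
\[
 \frac{\partial}{\partial d}\E\Psi(S_a)
 =\E[U_1\psi'(\tau+dU_1)]=\frac d3\E\psi''(\tau+dU^*)
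 =-\frac d{90}\int_0^\infty\Psi'''(x)A'(x)\dd x .
\]
The function $A'(x)$ is jointly continuous in $d$ and $x$. We integrate in
$d$ and let $\Psi'''$ approximate a unit mass at $r$ on the positive
half-line, which gives the identity in \eqref{eq:transfer}. Mixtures and
convolutions of even unimodal densities are even and unimodal, so
$A'(r)\le0$.

The density of $Z$ is bounded by $15/16$, and its derivative by
$5/(2\sqrt3)$ in absolute value. Since
$\sum_{k\ge1}\E(U^*)^{2k}=1/2$, expanding in a geometric series gives
\[
 \E\frac1{\tau+dU^*}\le\frac1\tau\Bigl(1+\frac{d^2}{2\tau^2}\Bigr)\le\frac3{2\tau}.
\]
This proves the first bound in \eqref{eq:kernel}. By Jensen's inequality,
it also bounds the density of $\sqrt{\tau+dU^*}\,Z$ by
$\frac{15}{16}\sqrt{3/(2\tau)}$. Adding $a_3U_3$ turns a density bounded by
$C$ into one with derivative bounded by $C/(2a_3)$, which proves the
second bound.
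\end{proof}

For the rest of this section let $b^2\prec a^2$ and $B=\|b\|_1$. Write
\[
 \Delta\Psi=\E\Psi(S_b)-\E\Psi(S_a),\qquad
 Q(r)=\tfrac12\E(|S_b|-r)_+^2-\tfrac12\E(|S_a|-r)_+^2 .
\]
Up to permutations, $b^2$ is reached from $a^2$ by finitely many steps,
each of which moves two entries closer together and keeps their sum
\cite[Chapter~2]{MOA}. Such a step increases $d$, so
Lemma~\ref{lem:transfer} gives $Q\ge0$. Taking $r=B$ shows that $|S_a|<B$
almost surely and that $Q$ vanishes on $[B,\infty)$.

Let $\Psi$ be even on $(-B,B)$, with $\Psi'$ locally absolutely continuous
and $\Psi''$ locally of bounded variation. Then
\[
 \Psi(x)=\Psi(0)+\tfrac12\Psi''(0+)x^2
 +\int_{(0,B)}\tfrac12(|x|-r)_+^2\dd\Psi''(r).
\]
The variances of $S_a$ and $S_b$ agree. If $\E\Psi(S_b)<\infty$ and the
negative part of the measure $\mathrm d\Psi''$ on $(0,B)$ is finite,
Tonelli's theorem therefore gives
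\begin{equation}\label{eq:Q}
 \Delta\Psi=\int_{(0,B)}Q(r)\dd\Psi''(r).
\end{equation}
Since $\E S_a^4=\frac13\|a\|_2^4-\frac2{15}\sum a_i^4$, the choice
$\Psi(x)=x^4/24$ yields
\begin{equation}\label{eq:J}
 J:=\int_0^BrQ(r)\dd r=\frac1{180}\sum_{i=1}^n(a_i^4-b_i^4).
\end{equation}

We pass from expectations to entropies by a tangent inequality. Suppose
that $f_a,f_b\le M$ and that $F$ is concave on $[0,M]$, with $F(0)=0$.
Integrating $F(f_a)\le F(f_b)+F'(f_b)(f_a-f_b)$ over $(-B,B)$ gives
\begin{equation}\label{eq:tangent}
 \int F(f_b)-\int F(f_a)\ge\Delta(F'\circ f_b).
\end{equation}
All these integrals are finite for the functions $F$ used below.

\begin{proposition}\label{prop:criterion}
Suppose that $V=-\log f_b$ is $C^3$ on $(-B,B)$ and that $V'''\ge0$ on
$(0,B)$. If $b^2\prec a^2$ and $0<\alpha\le1$, then
$h_\alpha(S_a)\le h_\alpha(S_b)$. Equality holds only if $a^2$ is a
permutation of $b^2$.
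\end{proposition}

\begin{proof}
For $\alpha=1$, take $F(y)=-y\log y$, so that $F'\circ f_b=V-1$. For
$\alpha<1$, put $\beta=1-\alpha$ and take $F(y)=y^\alpha/\alpha$, so that
$F'\circ f_b=e^{\beta V}$. Since $V$ is even and convex, on $(0,B)$ we have
\[
 (e^{\beta V})'''=\beta e^{\beta V}\bigl(V'''+3\beta V'V''+\beta^2V'^3\bigr)\ge0 .
\]
In both cases \eqref{eq:Q} shows that the right side of
\eqref{eq:tangent} is nonnegative, which proves the inequality.

As $F$ is strictly concave, equality forces $f_a=f_b$ almost everywhere.
Then $\sum a_i^4=\sum b_i^4$. The sum of squares is strictly Schur-convex,
so $a^2$ is a permutation of $b^2$.
\end{proof}

\section{Exponential tilting}\label{sec:tilt}

\begin{proposition}\label{prop:third}
Let $b$ be a unit vector with $\|b\|_\infty\le1/6$, and let $V=-\log f_b$.
Then $V'''(x)\ge0$ for $0<x<\|b\|_1$.
\end{proposition}

In this section we restate the proposition in Fourier terms. Discard the
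zero coordinates and assume that $b_1\ge\cdots\ge b_n>0$. Then $n\ge36$, so
$V$ is $C^3$. Fix $x$. If $V'(x)=0$, then $V$ is constant on $[0,x]$ and
$V'''(x)=0$. We may therefore assume that $y=V'(x)>0$.

Let $K(z)=\log(\sinh z/z)$, which is analytic for $\Real z>0$. For $t>0$,
the density $\frac12e^{tu-K(t)}$ on $[-1,1]$ has mean $K'(t)$ and variance
\[
 K''(t)=\frac1{t^2}-\frac1{\sinh^2t}.
\]
Let $Y_t$ be a variable with this density, centered and scaled to unit
variance. Put
\[
 \gamma_t=-\E Y_t^3=-\frac{K'''(t)}{K''(t)^{3/2}},\qquad
 \varphi_t(v)=\E e^{ivY_t}.
\]
Pang \cite[Lemmas~4.1 and~4.2, Corollary~4.4]{Pang} proved that, for all
$t>0$ and $v\in\R$,
\begin{equation}\label{eq:pang}
 0<\gamma_t\le2,\qquad |\varphi_t(v)|^2\le\frac1{1+v^2},\qquad
 |\Imag\varphi_t(v)|\le\frac{\gamma_t|v|^3}6 .
\end{equation}
In particular, $K''$ is decreasing on $(0,\infty)$.

Multiplying $f_b(\xi)$ by $e^{y\xi}$ and normalizing tilts the $j$th
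summand with parameter $t_j=b_jy$, and preserves independence. After
centering and scaling, the tilted sum becomes
\[
 W=\sum_{j=1}^n\nu_jY_{t_j},\qquad
 \nu_j^2=\frac{b_j^2K''(t_j)}{\sigma^2},\qquad
 \sigma^2=\sum_{j=1}^nb_j^2K''(t_j),
\]
with independent summands. The function $t^2K''(t)$ is increasing, so
$\nu_1$ is the largest of the $\nu_j$. Since $K''$ is decreasing,
$\sigma^2\ge K''(t_1)$. Thus tilting does not increase the largest weight,
and
\begin{equation}\label{eq:weights}
 \sum_j\nu_j^2=1,\qquad \nu_j\le b_1\le\frac16,\qquad
 0<\kappa:=\frac16\sum_j\gamma_{t_j}\nu_j^3\le\frac1{18}.
\end{equation}

Let $w$ be the density of $W$; it is log-concave. With
$\mu=\sum b_jK'(t_j)$, we have
$V(\xi)=y\xi-\log w((\xi-\mu)/\sigma)+\text{const}$. At
$m=(x-\mu)/\sigma$, our choice of $y$ therefore gives
\begin{equation}\label{eq:mode}
 w'(m)=0,\qquad V'''(x)=-\frac{w'''(m)}{\sigma^3w(m)} .
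\end{equation}

For $s=v/\sqrt{K''(t)}$ we have
$\varphi_t(v)=\exp[K(t+is)-K(t)-isK'(t)]$. Hence $\varphi_t$ has no real
zeros, and it has a smooth argument $\vartheta_t$ with
$\vartheta_t(0)=\vartheta_t'(0)=0$. The characteristic function of $W$ is
$\rho e^{i\theta}$, where
\[
 \rho(u)=\prod_j|\varphi_{t_j}(\nu_ju)|,\qquad
 \theta(u)=\sum_j\vartheta_{t_j}(\nu_ju).
\]
By Lemma~\ref{lem:sum} below, $u^3\rho(u)$ is integrable. Fourier inversion
gives
\begin{equation}\label{eq:inversion}
 w'(z)=\frac1\pi\int_0^\infty u\rho\sin(\theta-zu)\dd u,\qquad
 w'''(z)=-\frac1\pi\int_0^\infty u^3\rho\sin(\theta-zu)\dd u .
\end{equation}
At $z=m$ the first integral vanishes, so $u^3$ may be replaced by
$u(u^2-\lambda)$ in the second, for any $\lambda$. We will choose $\lambda$
so that $u^2-\lambda$ and $\theta(u)-mu$ change sign at the same point.

\section{Modulus and phase estimates}\label{sec:phase}

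\subsection{Convexity of the phase}

\begin{lemma}\label{lem:phase}
For every $t>0$ and $0\le v\le1$, we have
$\vartheta_t''(v)\ge\gamma_tve^{-3v^2}$.
\end{lemma}

\begin{proof}
Put $s=v/\sqrt{K''(t)}$ and $D(s)=-s^{-1}\Imag K''(t+is)$. Then
$D(0)=-K'''(t)>0$ and $\vartheta_t''(v)=\gamma_tvD(s)/D(0)$. We must show
that $D(s)\ge e^{-3v^2}D(0)$.

Suppose first that $t\ge2$. From $K''(z)=z^{-2}-\sinh^{-2}z$ we obtain
\begin{equation}\label{eq:D}
 D(s)=\frac2{t^3}\cdot\frac1{(1+s^2/t^2)^2}
 -\frac{2\cosh t}{\sinh^3t}\cdot
 \frac{(\sin2s)/(2s)}{(1+\sin^2s/\sinh^2t)^2}.
\end{equation}
Here $t^2K''(t)\ge4K''(2)>2/3$, so $s^2/t^2\le3v^2/2\le3/2$. We claim that
\[
 \frac{\sin2s}{2s}\le(1+s^2/t^2)^{-2}.
\]
For $s\le\pi/2$, the left side is at most $e^{-2s^2/3}\le e^{-2s^2/t^2}$,
which suffices. For $\pi/2\le s\le\pi$, it is nonpositive. For $s\ge\pi$,
it is at most $1/(2\pi)<4/25$, while the right side is at least $4/25$.
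This proves the claim. Inserting it in \eqref{eq:D} gives
\[
 D(s)\ge(1+s^2/t^2)^{-2}D(0)\ge e^{-3v^2}D(0).
\]

Now suppose that $t\le2$. Then $K''(t)\ge K''(2)>1/6$, so $s^2\le6v^2\le6$.
In the expansion $K''(z)=-\sum_{k\ne0}(z-ik\pi)^{-2}$, combine the terms
$k$ and $-k$. With $P_k=k^2\pi^2+t^2$, this gives
\[
 D(s)=4t\sum_{k\ge1}
 \frac{P_k(3k^2\pi^2-t^2)-2P_ks^2-s^4}
      {\bigl[P_k^2-2(k^2\pi^2-t^2)s^2+s^4\bigr]^2}.
\]
The bracket equals $|t+i(s-k\pi)|^2|t+i(s+k\pi)|^2>0$. It is at most
$P_k^2$, because $s^2\le6<2(\pi^2-4)$. Since $P_k>9$ and
$3k^2\pi^2-t^2>24$, we also have
\[
 2P_ks^2+s^4\le16P_kv^2\le\tfrac23v^2P_k(3k^2\pi^2-t^2).
\]
Each term is thus at least $1-2v^2/3$ times its positive value at $s=0$.
Finally, $1-2v^2/3\ge(1+3v^2)^{-1}\ge e^{-3v^2}$ on $[0,1]$.
\end{proof}

\subsection{Bounds for the sum}

Define
\[
 R(u)=\Bigl(1+\frac{u^2}{36}\Bigr)^{-35/2},\qquad
 c(u)=1-\frac{u^2}{72},\qquad \Pi(u)=\frac{u^3}{18c(u)} .
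\]
For $0<\lambda\le8$, put $z_\lambda=\theta(\sqrt\lambda)/\sqrt\lambda$, and
let $z_0=0$. Thus $\theta(u)-z_\lambda u$ vanishes at $u=\sqrt\lambda$.

\begin{lemma}\label{lem:sum}
For all $u\ge0$,
\begin{equation}\label{eq:global}
 \rho(u)\le R(u),\qquad \rho(u)|\sin\theta(u)|\le\kappa u^3R(u).
\end{equation}
For $0\le u\le6$,
\begin{equation}\label{eq:local}
 \rho(u)\ge c(u)^{36},\qquad
 0\le\theta(u)\le\frac{\kappa u^3}{c(u)}\le\Pi(u),\qquad
 \rho(u)\theta(u)\le1.07\,\kappa u^3R(u).
\end{equation}
For $0<u\le6$ and $0\le\lambda\le8$ with $u^2\ne\lambda$,
\begin{equation}\label{eq:slope}
 \frac{\theta(u)-z_\lambda u}{u(u^2-\lambda)}\ge\kappa e^{-(u^2+\lambda)/40}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi_{t_j}(\nu_ju)=r_je^{i\vartheta_j}$, where
$\vartheta_j=\vartheta_{t_j}(\nu_ju)$. As $36\nu_k^2\le1$, Bernoulli's
inequality gives $1+\nu_k^2u^2\ge(1+u^2/36)^{36\nu_k^2}$. By
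\eqref{eq:pang} and \eqref{eq:weights}, for every $j$,
\begin{equation}\label{eq:omit}
 \prod_{k\ne j}r_k\le\Bigl(1+\frac{u^2}{36}\Bigr)^{-18(1-\nu_j^2)}\le R(u),
 \qquad r_j|\sin\vartheta_j|\le\frac{\gamma_{t_j}\nu_j^3u^3}6 .
\end{equation}
Together with $|\sin\theta|\le\sum_j|\sin\vartheta_j|$, this proves
\eqref{eq:global}.

Let $u\le6$, so that $\nu_ju\le1$. Since $\E Y_t^2=1$, we have
\[
 r_j\cos\vartheta_j\ge1-\frac{\nu_j^2u^2}2\ge c(u)^{36\nu_j^2}\ge c(u)\ge\frac12 .
\]
Multiplying over $j$ gives the lower bound for $\rho$. The cosine stays
positive on this range, and $\vartheta_j\ge0$ by Lemma~\ref{lem:phase}, so
$0\le\vartheta_j<\pi/2$. Consequently,
\[
 \vartheta_j\le\tan\vartheta_j\le\frac{\gamma_{t_j}\nu_j^3u^3}{6c(u)}\le\frac23 .
\]
Summation gives the bounds for $\theta$. The inequality
$\tan\vartheta_j\le2/3$ also implies $\vartheta_j\le1.07\sin\vartheta_j$,
and \eqref{eq:omit} then gives the last bound in \eqref{eq:local}.

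By Lemma~\ref{lem:phase}, $\theta''(u)\ge6\kappa ue^{-u^2/12}$ on $[0,6]$.
Jensen's inequality yields
\[
 \Bigl(\frac{\theta(u)}u\Bigr)'=\frac1{u^2}\int_0^u\xi\,\theta''(\xi)\dd\xi
 \ge2\kappa ue^{-u^2/20}.
\]
As a function of $u^2$, the ratio $\theta(u)/u$ therefore has derivative at
least $\kappa e^{-u^2/20}$. Averaging between $\lambda$ and $u^2$, and using
Jensen's inequality again, proves \eqref{eq:slope}.
\end{proof}

\subsection{The third logarithmic derivative}

For $0\le\lambda\le8$, let
\[
 \Theta(u)=\theta(u)-z_\lambda u,\qquad I_\lambda(u)=\rho(u)\sin\Theta(u),\qquad
 \chi(\lambda)=e^{-\lambda/40}\Bigl(1-\frac{\Pi(\sqrt\lambda)^2}6\Bigr).
\]
Put $\omega(u)=c(u)^{38}(1-\Pi(u)^2/6)$ and $u_1=3.59$. Direct evaluation
gives $\sqrt6<\Pi(u_1)<\pi$, $\chi(4)>0.87$, and $\chi(8)>0.54$. The
function $\Pi$ is increasing and $\chi$ is decreasing. We use the
following integral bounds, proved in Appendix~\ref{app:integrals}:
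\begin{gather}
 \int_0^{\sqrt{72}}u^2(u^2-\lambda)^2\omega\dd u\ge1.05\lambda^2-5.12\lambda+9.18,
 \qquad \int_0^{\sqrt8}u^2(8-u^2)c^{38}\dd u>5.8,\label{eq:int1}\\
 \int_{u_1}^6u^6R\dd u<9.1,\qquad \int_{\sqrt8}^6u^6R\dd u<22.5,\qquad
 \int_6^\infty u^6R\dd u<0.15 .\label{eq:int2}
\end{gather}

\begin{lemma}\label{lem:signed}
Let $0\le\lambda\le8$. Then $(u^2-\lambda)I_\lambda(u)\ge0$ on $[0,u_1]$, and
\[
 \int_0^{u_1}u(u^2-\lambda)I_\lambda\dd u>2.5\,\kappa,\qquad
 \int_{u_1}^\infty u^3\max\{-I_\lambda,0\}\dd u<2.4\,\kappa .
\]
Moreover, $w'(0)>0>w'(z_8)$.
\end{lemma}

\begin{proof}
By \eqref{eq:slope}, $\Theta(u)$ has the sign of $u^2-\lambda$ on $(0,6]$.
By \eqref{eq:local},
\[
 0\le-\Theta(u)\le z_\lambda u\le\Pi(\sqrt\lambda)\quad(u\le\sqrt\lambda),\qquad
 0\le\Theta(u)\le\theta(u)\le\Pi(u)\quad(\sqrt\lambda\le u\le6).
\]
Thus $|\Theta|<\pi$ on $[0,u_1]$, which proves the first assertion.

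We next combine \eqref{eq:slope} with the inequalities $\rho\ge c^{36}$,
$e^{-u^2/40}\ge c^2$, and $(\sin\Theta)/\Theta\ge1-\Theta^2/6$. They give
\begin{equation}\label{eq:lower}
 \frac{I_\lambda(u)}{\kappa u(u^2-\lambda)}\ge
 \begin{cases}
 \chi(\lambda)c(u)^{38},&0<u<\sqrt\lambda,\\
 e^{-\lambda/40}\max\{\omega(u),0\},&\sqrt\lambda<u\le u_1 .
 \end{cases}
\end{equation}
In both cases the right side is at least $\chi(\lambda)\omega(u)$. Since
$\omega\le0$ on $[u_1,\sqrt{72}]$, the first bound in \eqref{eq:int1} gives
\[
 \int_0^{u_1}u(u^2-\lambda)I_\lambda\dd u
 \ge\kappa\chi(\lambda)\bigl(1.05\lambda^2-5.12\lambda+9.18\bigr).
\]
The quadratic exceeds $2.93$ everywhere and is at least $5.5$ for
$\lambda\ge4$. Both $0.87\cdot2.93$ and $0.54\cdot5.5$ exceed $2.5$, which
proves the lower bound.

On $[u_1,6]$ we have $0\le\Theta\le\theta$. As $\sin s\ge-0.22s$ for
$s\ge0$, \eqref{eq:local} gives $I_\lambda\ge-0.24\,\kappa u^3R$ there.
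For $u\ge6$, we use \eqref{eq:global} and the bound $z_\lambda\le9\kappa$
from \eqref{eq:local}. They give
\begin{equation}\label{eq:far}
 |I_\lambda(u)|\le\rho|\sin\theta|+\rho z_\lambda u\le\tfrac54\kappa u^3R(u).
\end{equation}
By \eqref{eq:int2}, the tail integral in the lemma is less than
$(0.24\cdot9.1+1.25\cdot0.15)\kappa<2.4\,\kappa$.

It remains to determine the two signs of $w'$. Since $I_0\ge0$ on
$[0,u_1]$, \eqref{eq:inversion} and the bounds just proved give
\[
 \pi w'(0)\ge\frac1{u_1^2}\left(\int_0^{u_1}u^3I_0\dd u
 -\int_{u_1}^\infty u^3\max\{-I_0,0\}\dd u\right)>0 .
\]
For $\lambda=8$, we use \eqref{eq:lower} on $[0,\sqrt8]$, the bound
$I_8\le\rho\theta\le1.07\,\kappa u^3R$ on $[\sqrt8,6]$, and \eqref{eq:far}
on $[6,\infty)$. By \eqref{eq:int1} and \eqref{eq:int2},
\[
 \frac{\pi w'(z_8)}\kappa
 \le-0.54\cdot5.8+\frac{1.07\cdot22.5}8+\frac{1.25\cdot0.15}{36}<0 .\qedhere
\]
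\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:third}]
The density $w$ is log-concave, $w(m)>0$, and $w'(m)=0$. Hence
Lemma~\ref{lem:signed} gives $0<m<z_8$. By continuity, $m=z_\lambda$ for
some $\lambda\in(0,8)$. For this $\lambda$, \eqref{eq:inversion} and
Lemma~\ref{lem:signed} give
\[
 -\pi w'''(m)=-\pi\bigl[w'''(m)+\lambda w'(m)\bigr]
 =\int_0^\infty u(u^2-\lambda)I_\lambda\dd u>(2.5-2.4)\kappa>0 .
\]
By \eqref{eq:mode}, $V'''(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:third} and~\ref{prop:criterion}. If $a^2$ is
a permutation of $b^2$, then $S_a$ and $S_b$ have the same law.
\end{proof}

\section{The diagonal in every dimension}\label{sec:diag}

We use the following results of Ky \cite[Theorems~3.1 and~1.2]{Ky}.
\begin{itemize}
\item[(K1)] For $7\le n\le255$, the density $q_n$ of $T_n$ satisfies
$(-\log q_n)'''(x)\ge7x/n$ on $(0,\sqrt n)$.
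\item[(K2)] For $3\le n\le6$ and every unit vector $a\in\R^n$,
\[
 h_1(T_n)-h_1(S_a)\ge\frac{\delta}{1000},\qquad\text{where }
 \delta=\sum_ia_i^4-\frac1n .
\]
\end{itemize}

By Proposition~\ref{prop:criterion}, (K1) covers the dimensions
$7\le n\le35$. For $3\le n\le6$ the criterion is not available. We will
instead subtract a multiple of the Shannon entropy from the R\'enyi
functional, and apply \eqref{eq:Q} to what remains. For $n=3,4$ this
requires an upper bound on the function $Q$ in terms of the number $J$ in
\eqref{eq:J}.

\begin{lemma}\label{lem:upper}
Let $\|a\|_2=\|b\|_2$. If $b=(1,1,1)$, then $Q\le1.36J$. If
$b=(\frac12,\frac12,\frac12,\frac12)$, then $Q\le13J$.
\end{lemma}

\begin{proof}
Let $C=1.36$ or $C=13$, respectively. Fix $r>0$, and let $a$ maximize
\[
 \frac C{24}\E S_a^4-\frac12\E(|S_a|-r)_+^2
\]
among nonnegative vectors with $\|a\|_2=\|b\|_2$. It suffices to show that
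$a=b$. Suppose otherwise, and label the coordinates so that $a_1$ is
largest and $a_2$ is smallest. By Lemma~\ref{lem:transfer}, the derivative
of this expression in $d$ is $\frac d{180}(C+2A'(r))$. We check that one of
the bounds in \eqref{eq:kernel} is strictly less than $C/2$. The same is
then true for slightly larger $d$, which contradicts maximality.

For $n=4$, we have $1\le3a_1^2+a_2^2\le3\tau$. The first bound is therefore
at most $15\sqrt3/4<6.5$.

For $n=3$, we have $\tau=3-a_3^2$ and $a_2^2\le a_3^2\le3/2$. If
$a_3^2\le1/3$, then $\tau\ge8/3$ and $d^2/\tau^2\le4a_3^2/\tau\le1/2$, so the
first bound is less than $0.68$. If $a_3^2\ge1/3$, then $a_3^2\tau\ge8/9$,
so the second bound is less than $0.61$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
The case $n=1$ is trivial. If $b$ is a diagonal, then $b^2\prec a^2$ for
every $a$ of the same length. Theorem~\ref{thm:main} thus covers $n\ge36$,
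and (K1) with Proposition~\ref{prop:criterion} covers $7\le n\le35$.

\medskip\noindent\emph{Dimension two.}
Let $r=a_2/a_1\in[0,1]$. Integrating the trapezoidal density gives
\[
 h_\alpha(S_a)=\log2-\frac12\log(1+r^2)
 +\frac1{1-\alpha}\log\Bigl(1+\frac{1-\alpha}{1+\alpha}r\Bigr),
\]
where the last term is $r/2$ if $\alpha=1$. Hence
\begin{equation}\label{eq:two}
 \frac{\mathrm d}{\mathrm dr}h_\alpha(S_a)
 =\frac{(1-r)(1-\alpha r)}{(1+r^2)(1+\alpha+(1-\alpha)r)},
\end{equation}
which is positive for $r<1$ when $\alpha\le1$.

\medskip\noindent\emph{Reduction in dimensions three to six.}
By (K2), we may assume that $\beta=1-\alpha>0$. Let $a$ be a direction that
is not diagonal, so that $\delta>0$. Entropy differences do not change
under a common rescaling. We rescale so that $\|a\|_2=\|b\|_2$, where
$b=(1,1,1)$ if $n=3$, and $b=(\frac12,\ldots,\frac12)$ if $n=4,5,6$. Write
$q=f_b$.

Ball's theorem \cite{Ball} bounds both $f_a$ and $q$ by
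$M=1/(\sqrt2\|b\|_2)$. The function
\[
 F(y)=\frac{M^\beta}\alpha y^\alpha+\beta y\log\frac yM
\]
is concave on $[0,M]$, because $F''(y)=\beta y^{-1}(1-(M/y)^\beta)$. Put
$L=\log(M/q)\ge0$ and $\Psi=e^{\beta L}-\beta L$. Then $F'\circ q=\Psi+\beta$,
so \eqref{eq:tangent} and (K2) give
\[
 \frac{M^\beta}\alpha\Bigl(\int q^\alpha-\int f_a^\alpha\Bigr)
 \ge\beta\bigl[h_1(S_b)-h_1(S_a)\bigr]+\Delta\Psi
 \ge\frac{\beta\delta}{1000}+\Delta\Psi .
\]
It therefore suffices to prove that $\Delta\Psi>-\beta\delta/1000$.

On the positive half of the support, $L',L''\ge0$. Between the knots of
the spline $q$ we have
\[
 \Psi'''=\beta^2e^{\beta L}\Bigl[3L'L''+\frac{1-e^{-\beta L}}\beta L'''+\beta L'^3\Bigr].
\]
The coefficient of $L'''$ in the bracket lies in $[0,L]$. With
$G=3L'L''+LL'''$, it follows that
\begin{equation}\label{eq:Psi}
 \Psi'''\ge\beta^2e^{\beta L}\min\{3L'L'',G\}.
\end{equation}
For $n\ge4$, the function $\Psi''$ is locally Lipschitz, so
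$\mathrm d\Psi''=\Psi'''\dd x$.

\medskip\noindent\emph{Dimensions five and six.}
Lemma~\ref{lem:spline} in Appendix~\ref{app:splines} shows that $G\ge0$.
Hence $\Delta\Psi\ge0$ by \eqref{eq:Psi} and \eqref{eq:Q}.

\medskip\noindent\emph{Dimension four.}
By \eqref{eq:Psi} and Lemma~\ref{lem:spline}, the negative part of $\Psi'''$
has integral at most $\beta^2e^{0.09}(0.45)^2/36$. Here $J=\delta/180$, so
\eqref{eq:Q} and Lemma~\ref{lem:upper} give
\[
 \Delta\Psi\ge-\beta^2e^{0.09}\cdot\frac{0.45^2}{36}\cdot\frac{13\delta}{180}
 >-\frac{\beta\delta}{2000}.
\]

\medskip\noindent\emph{Dimension three.}
Here $M=1/\sqrt6$, and $q(x)$ equals $(3-x^2)/8$ on $[0,1]$ and
$(3-x)^2/16$ on $[1,3]$. On both pieces $L'''\ge0$. On the first,
$L''\ge2/3$ and $L'\ge2x/3$. On the second, $3L'L''=12/(3-x)^3\ge3x/2$.
Thus \eqref{eq:Psi} gives $\Psi'''(x)\ge\frac43\beta^2x$ for $x\ne1$.

At $x=1$, the function $L'$ is continuous and $L''$ drops from $2$ to
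$1/2$. Consequently $\Psi''$ drops by
\[
 \tfrac32\beta\bigl(e^{\beta L(1)}-1\bigr)
 \le\tfrac32\beta^2\Bigl(\frac4{\sqrt6}-1\Bigr)<0.95\beta^2 .
\]
By \eqref{eq:Q}, \eqref{eq:J}, and Lemma~\ref{lem:upper},
$\Delta\Psi\ge\beta^2(\frac43-0.95\cdot1.36)J\ge0$.
\end{proof}

Neither theorem extends to any order $\alpha>1$. For $n=2$, the
derivative in \eqref{eq:two} is negative on $(1/\alpha,1)$, so the diagonal
is not a maximizer. For Theorem~\ref{thm:main}, let $\Gamma$ be Gaussian
with variance $1/3$. Applied to uniform summands, the expansion of Bobkov
and Marsiglietti \cite{BM} reads
\[
 h_\alpha(T_n)=h_\alpha(\Gamma)+\frac{3(\alpha-1)}{20\alpha n}+o\Bigl(\frac1n\Bigr)
 \qquad(1<\alpha<\infty).
\]
Hence $h_\alpha(T_n)>h_\alpha(T_{2n})$ for all large $n$. This contradicts
the conclusion of Theorem~\ref{thm:main}, even if $1/6$ is replaced by a
smaller positive constant.

\section{Applications to information theory}\label{sec:applications}

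Fix $0<\alpha\le1$. Define the entropy power $N_\alpha(X)=e^{2h_\alpha(X)}$,
and let $C_m=N_\alpha(T_m)/4$. Our theorems give sharp entropy power
inequalities in both directions for uniform summands.

\begin{corollary}\label{cor:epi}
The sequence $(C_m)_{m\ge1}$ is strictly increasing. Let $X_1,\ldots,X_n$
be independent and uniform on bounded intervals, and put
$\Sigma=\sum_iN_\alpha(X_i)$. Then
\[
 N_\alpha(X_1+\cdots+X_n)\le C_n\Sigma .
\]
If, for an integer $m\ge36$, every summand satisfies
$N_\alpha(X_i)\le\Sigma/m$, then also
\[
 N_\alpha(X_1+\cdots+X_n)\ge C_m\Sigma .
\]
Both constants are optimal.
\end{corollary}

\begin{proof}
The variable $T_m$ is a projection in dimension $m+1$ whose direction is
not diagonal. Theorem~\ref{thm:diag} therefore gives $C_m<C_{m+1}$.

After translating and rescaling, we may take $X_i=b_iU_i$ with
$\|b\|_2=1$. Then $N_\alpha(X_i)=4b_i^2$ and $\Sigma=4$, and the upper bound
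is Theorem~\ref{thm:diag}. Under the additional hypothesis, $n\ge m$ and
$b^2\prec(1/m,\ldots,1/m,0,\ldots,0)$, so Theorem~\ref{thm:main} gives the
lower bound. Intervals of equal length attain the upper bound, and they
attain the lower bound when $n=m$.
\end{proof}

For $\alpha=1$, the monotonicity of $C_m$ is a case of the theorem of
Artstein, Ball, Barthe, and Naor \cite{ABBN}, and the upper bound follows
from \cite{Pang,Ky}.

With enough Gaussian noise, the comparison holds on the whole sphere.

\begin{corollary}\label{cor:noise}
Let $\Gamma$ be a centered Gaussian variable with variance $P\ge35/3$,
independent of the $U_i$. For all unit vectors with $b^2\prec a^2$,
\[
 h_\alpha(S_a+\Gamma)\le h_\alpha(S_b+\Gamma).
\]
In particular, the mutual information $h_1(S_a+\Gamma)-h_1(\Gamma)$ between
$S_a$ and $S_a+\Gamma$ is Schur-concave in $a^2$.
\end{corollary}

\begin{proof}
For an integer $k\ge3P$, append $k$ coordinates equal to $\sqrt{3P/k}$ to
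both vectors. Majorization is preserved, all coordinates have magnitude
at most $1$, and the common length is at least $6$. After rescaling,
Theorem~\ref{thm:main} applies.

As $k\to\infty$, the central limit theorem shows that the densities
converge pointwise to those of $S_a+\Gamma$ and $S_b+\Gamma$. They are even
and log-concave with a fixed variance, so they have a common exponentially
decaying majorant. The entropies converge by dominated convergence.
\end{proof}

\appendix

\section{Integral bounds}\label{app:integrals}

\begin{proof}[Proof of \eqref{eq:int1}]
In terms of the beta function,
\[
 m_{j,k}:=\int_0^{\sqrt{72}}u^{2j}c(u)^k\dd u
 =\tfrac12\,72^{j+1/2}\mathrm B(j+\tfrac12,k+1),\qquad
 m_{j+1,k}=\frac{72(2j+1)}{2j+2k+3}\,m_{j,k}.
\]
To the precision shown,
\[
\begin{array}{lll}
 m_{1,38}\approx1.1010,&m_{2,38}\approx2.9359,&m_{3,38}\approx12.734,\\
 m_{4,36}\approx94.72,&m_{5,36}\approx739.5,&m_{6,36}\approx6890 .
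\end{array}
\]
Since $\omega=c^{38}-u^6c^{36}/1944$, the integral of $u^{2j}\omega$ over
$[0,\sqrt{72}]$ is $m_{j,38}-m_{j+3,36}/1944$. This is greater than $1.05$
for $j=1$, less than $2.56$ for $j=2$, and greater than $9.18$ for $j=3$.
Expanding $(u^2-\lambda)^2$ gives the first bound. The second integral is
at least $8m_{1,38}-m_{2,38}>5.8$, because its integrand is nonpositive on
$[\sqrt8,\sqrt{72}]$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:int2}]
The function $u^6R(u)$ is log-concave on $(0,6]$. At $u=4$, its value is
$4^6(9/13)^{35/2}<6.58$ and its logarithmic derivative is $-31/26$. Hence,
for $0<s<6$,
\[
 \int_s^6u^6R\dd u\le6.58\cdot\frac{26}{31}\,e^{31(4-s)/26}.
\]
The right side is less than $9.1$ at $s=3.59$ and less than $22.5$ at
$s=\sqrt8$. Finally, $1+u^2/36\ge u/3$ gives
\[
 \int_6^\infty u^6R\dd u\le\frac{2}{21}\cdot6^7\cdot2^{-35/2}<0.15 .\qedhere
\]
\end{proof}

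\section{Spline inequalities}\label{app:splines}

\begin{lemma}\label{lem:spline}
Let $q$ be the density of $\frac12\sum_{i=1}^nU_i$. Put
$L=\log(\sqrt{2/n}/q)$ and $G=3L'L''+LL'''$.
\begin{itemize}
\item[\textup{(i)}] If $n=5$ or $n=6$, then $G\ge0$ on $(0,n/2)$.
\item[\textup{(ii)}] If $n=4$, then $G\ge0$ on $(1/7,1)\cup(1,2)$. On
$(0,1/7]$ we have $L<0.09$ and $\min\{3L'L'',G\}\ge18x-0.45$.
\end{itemize}
\end{lemma}

\begin{proof}
On $[0,n/2)$, the functions $L$ and $L'$ are nonnegative and nondecreasing.
Put $p=-q'$ and $H=p^2-qq''=q^2L''\ge0$. Differentiation gives
\begin{equation}\label{eq:G}
 G=\frac{(3+2L)pH+LqH'}{q^3}
 =L'\Bigl[(3+2L)L''-L\Bigl(\frac{q''}q+\frac{q'''}p\Bigr)\Bigr].
\end{equation}
On $(n/2-1,n/2)$, the density is a multiple of $(n/2-x)^{n-1}$, so $L'''>0$
and $G\ge0$. We treat the other pieces in turn.

\medskip\noindent\emph{The central piece for $n=4$.}
On $[0,1]$,
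\[
 q=\tfrac23-x^2+\tfrac12x^3,\qquad
 H=\tfrac43-2x+2x^2-2x^3+\tfrac34x^4,\qquad L\le\log(3\sqrt2)<\tfrac32 .
\]
Expanding the products gives
\[
 4pH+qH'=(1-x)\bigl(-\tfrac43+12x-14x^2+11x^3-9x^4+3x^5\bigr).
\]
The second factor has second derivative at most $-28+66x-48x^2<0$, and it
is positive at $1/7$ and at $1$. By \eqref{eq:G}, it follows that
$q^3G\ge(3-2L)pH\ge0$ on $(1/7,1)$.

On $(0,1/7]$ we have $0.647<q\le2/3$, $p\ge25x/14$, $H\ge1$, and
$H'\ge-2$. Hence $L<0.09$, $3L'L''=3pH/q^3\ge18x$, and
$L'''\ge H'/q^2>-5$. This proves (ii).

\medskip\noindent\emph{The central pieces for $n=5,6$.}
By the second formula in \eqref{eq:G}, $G\ge0$ at any point where
\begin{equation}\label{eq:test}
 q''\le0,\qquad q'''\le6p,\qquad L''\ge\tfrac56,\qquad L\le\tfrac{15}{26}.
\end{equation}
For $n=5$, we have $q=\frac{115}{192}-\frac58x^2+\frac14x^4$ on $[0,1/2]$.
There $q''\le-1/2$ and $q<3/5$, so $L''\ge-q''/q\ge5/6$. Also
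$q'''/p=6/(\frac54-x^2)\le6$ and $L<1/3$. Thus \eqref{eq:test} holds.

For $n=6$, we have
$q=\frac{11}{20}-\frac12x^2+\frac14x^4-\frac1{12}x^5$ on $[0,1]$. There
$q'''=6x-5x^2\ge0$ and $6p-q'''=x^2(5-6x+\frac52x^2)\ge0$. On $[0,3/4]$ we
have $q''\le-1/64$ and $L<0.57$. Moreover,
\[
 L''\ge-\frac{q''(1/2)}{q(0)}=\frac56\ \text{ on }[0,\tfrac12],\qquad
 L''\ge L'(\tfrac12)^2=\Bigl(\frac{770}{841}\Bigr)^2>\frac56\ \text{ on }[\tfrac12,\tfrac34].
\]
So \eqref{eq:test} holds on $[0,3/4]$.

On $[3/4,1]$ we have $L<1$, $L'>7/5$, and, by concavity of $p$, $p\ge5/12$.
The bracket in \eqref{eq:G} is affine in the quantity $L$ and is
nonnegative when $L$ is replaced by $0$. When $L$ is replaced by $1$, it
equals
\[
 \frac1q\Bigl(5pL'-6q''-\frac{q'''}{L'}\Bigr)
 \ge\frac1q\Bigl(\frac{35}{12}-6q''-\frac57q'''\Bigr).
\]
The function $6q''+\frac57q'''$ is increasing on $[3/4,1]$, and its value
at $1$ is $19/7<35/12$. Hence $G\ge0$ on this interval too.

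\medskip\noindent\emph{The middle pieces for $n=5,6$.}
Put $k=n-1$, $t=n/2-x\in[1,2]$, and $z=1-1/t\in[0,1/2]$. Let
\[
 D_0=1-nz^k,\qquad D_1=1-nz^{k-1},\qquad E=D_1^2+n(k-1)z^{k-2}(1-z)^2 .
\]
Then $k!\,q=t^kD_0$, $k!\,p=kt^{k-1}D_1$, and $(k!)^2H=kt^{2k-2}E$. By the
first formula in \eqref{eq:G}, the inequality $G\ge0$ is equivalent to
\begin{equation}\label{eq:middle}
 2k-2+(1-z)\frac{E'(z)}{E(z)}\le\Bigl(2+\frac3L\Bigr)k\frac{D_1}{D_0}.
\end{equation}

For $n=5$, we have $L\le\log(24\sqrt{2/5})<3$, so the right side is at
least $12D_1/D_0$. Here
\[
 E=1+15z^2-40z^3+15z^4+25z^6,\qquad E'=30z(1-4z+2z^2+5z^4).
\]
On $[0,1/3]$ we have $E\ge1$, $E'\le30z(1-3z)\le5/2$, and
$D_1/D_0\ge22/27$. The left side of \eqref{eq:middle} is then at most
$8.5$, and the right side exceeds $9.7$. On $[1/3,1/2]$, the convex
polynomial $1-4z+2z^2+5z^4$ is negative at both endpoints, so $E'<0$. Also
$D_1/D_0\ge1/2$. The left side is then at most $6$, and the right side is
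at least $6$.

For $n=6$, we have $L\le\log(120/\sqrt3)<9/2$. The polynomial
$13D_1-10D_0=3-78z^4+60z^5$ decreases to zero on $[0,1/2]$, so
$D_1/D_0\ge10/13$. The right side of \eqref{eq:middle} is therefore at
least $400/39>10.25$. Furthermore,
\[
 E=1+12z^3(2-z)(1-2z)+36z^8\ge1,
\]
and
\[
 E'=24z^2(3-10z+5z^2+12z^5)\le24z^2\bigl(3-\tfrac{27}4z\bigr)<2.11 .
\]
The left side is thus less than $10.11$. This proves (i).
\end{proof}

\end{document}
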